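# The exact maximal amplitude of solutions with multiple zeros and radiation for a higher-order Kaup–Newell equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher-order Kaup–Newell (KN) equation has explicit reflectionless solutions attached to multiple zeros of the scattering coefficient $s_{11}$. We allow arbitrary reflection and make no assumption on the zeros, which may be multiple, infinite in number, or real. We characterize the functions that occur as $s_{11}$ for potentials in $H^{1,1}$ and give a closed formula for the largest amplitude compatible with each of them. This amplitude is attained by exactly one potential, up to translation and phase, and it bounds solutions of any size for all time. A second formula does the same for the primitive of the solution. Without reflection the two bounds are $4\sum n_j\operatorname{Im}\zeta_j$ and $2\sum n_j\operatorname{Im}\zeta_j/|\zeta_j|^2$, and we determine when they are reached.

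## 1. Introduction

Kaup and Newell [1] integrated the derivative nonlinear Schrödinger (DNLS) equation
$$iq_t+q_{xx}+i(|q|^2q)_x=0 \tag{1.1}$$
by a spectral problem that is quadratic in the spectral parameter $\zeta$. The next flow of the hierarchy [2] is the higher-order KN equation
$$q_t=-\tfrac12q_{xxx}-\tfrac{3i}2(|q|^2q_x)_x+\tfrac34(|q|^4q)_x. \tag{1.2}$$
Gauge transformations that preserve $|q|$ lead to the corresponding Chen–Lee–Liu and Gerdjikov–Ivanov equations.

Zhu and Chen [3] studied (1.2) by the Riemann–Hilbert method. (They print the equation for $\bar q$; we use the sign that matches their Lax pair.) They assumed that there is no reflection and that $s_{11}$ has finitely many zeros $\zeta_j$, of multiplicities $n_j$, in the first quadrant. They obtained $q=u_x$, with $u$ a ratio of determinants, and computed the amplitude of one soliton. Two questions remain: which $s_{11}$ occur when reflection is allowed, and how high can a solution with a given $s_{11}$ become?

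The sharp amplitude results known to us concern reflectionless or finite-gap solutions. For (1.1), Zhou, Chen, Tang and Li [4] found the value $4\sum n_j\operatorname{Im}\zeta_j$ at the origin for particular Darboux solutions. Sharp finite-gap bounds are due to Bertola and Tovbis [5] for the focusing NLS equation, and to Wright for the DNLS [6] and modified KdV [7] equations. Remling [8] proved a sharp bound for reflectionless Dirac operators. For general data, inverse scattering for (1.1) was developed in [9, 10], and Sobolev bounds uniform in time were proved in [11, 12]. These works do not identify the maximal amplitude. The Cauchy problem for (1.2) is studied in [13].

We answer both questions for all potentials in $H^{1,1}=\{q:(1+|x|)q,\ (1+|x|)q_x\in L^2\}$. When $s_{11}$ has no real zeros, our bound reads
$$|q(x,t)|\le 4\sum_jn_j\operatorname{Im}\zeta_j+\frac2\pi\int_0^\infty\Big(\operatorname{artanh}|s_{21}(s)|+\arctan|s_{21}(is)|\Big)\,ds. \tag{1.3}$$
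The right side depends only on $s_{11}$. Theorem 6 gives the general formula, constructs a potential that attains it, and proves that this potential is unique up to translation and phase.

As in the trace formulas of [14, 8], we read the potential from a diagonal Green's function. For the KN problem, the scattering data control the modulus of this function on the real axis and its argument on the imaginary axis. We solve the resulting mixed extremal problem explicitly and show that its solution comes from a potential.

Section 2 develops the scattering theory. Section 3 proves the two amplitude theorems. Section 4 applies them to solitons with multiple zeros and to an explicit family with radiation. Section 5 contains the conclusions.

## 2. Inverse scattering theory of (1.2)

The Lax pair of (1.2) is
$$Y_x=(-i\zeta^2\sigma_3+\zeta Q)Y,\qquad Y_t=(-2i\zeta^6\sigma_3+N_1)Y,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{2.1}$$
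Here $N_1$, given in [3, (2.3)], is polynomial in $\zeta,Q,Q_x,Q_{xx}$ and vanishes when $Q=Q_x=Q_{xx}=0$. We put $\lambda=\zeta^2$, so the open first quadrant $C_1$ corresponds to $\operatorname{Im}\lambda>0$.

Let $\mathcal H^p$ denote the Hardy spaces of this half-plane; see [15] for their standard properties. Let $\Pi_+$ be the orthogonal projection of $L^2(\mathbb R)$ onto $\mathcal H^2$, and let $\Pi_-=I-\Pi_+$. Put $\mathcal B=\mathcal H^2\cap H^1(\mathbb R)$ and $\mathcal A=\mathbb C+\mathcal B$. The algebra $\mathcal A$ consists of the analytic functions $f$ that are continuous up to $\mathbb R\cup\{\infty\}$ and have $f-f(\infty)\in H^1(\mathbb R)$. We also use
$$\mathcal Sf(\lambda)=\frac1{\pi i}\int_{\mathbb R}\frac{f(\tau)\,d\tau}{\tau-\lambda},$$
which satisfies $\operatorname{Re}\mathcal Sf=f$ on $\mathbb R$ for real $f$. If $f,\lambda f\in L^2$, then
$$\lambda\Pi_\pm f=\Pi_\pm(\lambda f)\mp\frac1{2\pi i}\int f. \tag{2.2}$$

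Write the Jost solution normalized at $+\infty$ as $e^{i\lambda x}(\zeta B,A)^T$. Then
$$B_x=-2i\lambda B+qA,\qquad A_x=-\lambda\bar qB,\qquad (A,B)\to(1,0)\quad(x\to+\infty). \tag{2.3}$$
For $q\in L^1$ and $\operatorname{Im}\lambda\ge0$, Volterra iteration gives a unique solution. We call $(A,B)|_{x=0}$, as a function of $\lambda$, the *Jost pair* of $q|_{\mathbb R_+}$.

Following [1, 9], we pass to a Zakharov–Shabat form. Set
$$\phi=\tfrac12\int_x^\infty|q|^2,\quad w=e^{-2i\phi}q,\quad \hat A=e^{i\phi}A,\quad \hat B=e^{-i\phi}B,\quad D=2i\lambda\hat B-w\hat A. \tag{2.4}$$
The differential equations in (2.3) are equivalent to
$$\hat A_x=\tfrac i2\bar wD,\qquad \hat B_x=-D+\tfrac i2|w|^2\hat B. \tag{2.5}$$

**Proposition 1.** *The Jost pair of $q\in H^{1,1}(\mathbb R_+)$ has the following properties:*

**(J)** *$A,B,\lambda B\in\mathcal A$; $A(0)=1$; $|A|^2+\lambda|B|^2=1$ on $\mathbb R$; and $A,B$ have no common zero.*

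*Moreover,*
$$2i\lambda B/A\to q(0)\quad(\lambda\to\infty),\qquad A=1+O(\lambda),\quad B\to-\int_0^\infty q\quad(\lambda\to0). \tag{2.6}$$

*Proof.* With $p=w_x-\frac i2|w|^2w$, (2.5) gives $D_x=-2i\lambda D-p\hat A$. Hence $\alpha=\hat A-1$ and $D$ satisfy
$$\alpha(x)=-\frac i2\int_x^\infty\bar wD\,dy,\qquad D(x)=\int_x^\infty e^{2i\lambda(y-x)}p\,(1+\alpha)\,dy.$$
For $f=\int_0^\infty k(z)e^{2i\lambda z}dz\in\mathcal B$, put $\|f\|_{(x)}=\|(1+x+z)k\|_{L^2_z}$. For $y\ge x\ge0$ we have $\|f\|_{(x)}\le\|f\|_{(y)}=\|e^{2i\lambda(y-x)}f\|_{(x)}$. The inhomogeneous term has norm at most $\|(1+y)p\|_2$, and $w,p\in L^1$. The Volterra series therefore converges in these norms, uniformly in $x\ge0$.

Thus $\alpha,D\in\mathcal B$, and likewise $B=-\int_0^\infty e^{2i\lambda y}qA\,dy\in\mathcal B$. The definition of $D$ gives $\lambda B\in\mathcal A$ and the first limit. The remaining claims follow from (2.3), which conserves $|A|^2+\lambda|B|^2$ for real $\lambda$. ∎

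For $q\in H^{1,1}(\mathbb R)$, let $(A_+,B_+)$ and $(A_-,B_-)$ be the Jost pairs of $q(x)$ and $\overline{q(-x)}$. Let $\mathbf P(x,\zeta)$ be the matrix of the two normalized Jost columns analytic in $C_1$. At $x=0$,
$$\mathbf P=(\mu,\nu)=\begin{pmatrix}A_-&\zeta B_+\\ \zeta B_-&A_+\end{pmatrix}.$$
The scattering coefficients are $s_{11}(\zeta)=a(\lambda)$ and $s_{21}(\zeta)=\zeta b(\lambda)$, where
$$a=\det\mathbf P=A_-A_+-\lambda B_-B_+,\qquad b=\bar A_+B_-+\bar B_+A_-.$$
For real $\lambda$, (J) gives
$$|a|^2+\lambda|b|^2=1,\qquad A_-=a\bar A_++\lambda bB_+,\qquad B_-=bA_+-a\bar B_+. \tag{2.7}$$
By (2.6), $b(0)=-\int\bar q$ and $\lambda b\to0$ at infinity. Hence $b,\lambda b\in H^1$.

We call $a\in\mathcal A$ **admissible** if $a(0)=1$ and
$$1-|a|^2=\lambda\beta^2\ \text{ on }\mathbb R,\qquad\text{with }\beta\ge0\text{ and }\beta,\lambda\beta\in H^1(\mathbb R).$$
Taking the modulus preserves $H^1$, so every potential has an admissible $a$, with $\beta=|b|$. We write $\operatorname{Iso}(a)$ for the set of $q\in H^{1,1}(\mathbb R)$ with coefficient $a$. It is invariant under translations and constant phase factors.

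### 2.1. Solvability of the half-line problem

We use a Bézout identity to obtain a Riemann–Hilbert problem without poles. The idea of avoiding singularities by changing the Jost solutions, and the vanishing argument below, go back to Zhou [16]; see also [10].

**Proposition 2.** *Every pair satisfying* (J) *is the Jost pair of some $q\in H^{1,1}(\mathbb R_+)$.*

*Proof. Step 1: the data.* The number $c=A(\infty)$ has modulus one. Put $A_0=A/c$ and $B_0=cB$. The functions $A_0$ and $\lambda B_0/(\lambda+i)$ have no common zero in the closed half-plane, including $\infty$. They therefore satisfy a Bézout identity in the disc algebra. Approximate its coefficients uniformly by polynomials in $(\lambda+i)^{-1}$, and divide by the resulting combination, which is invertible in $\mathcal A$. This gives
$$U_0A_0-\lambda V_0B_0=1,\qquad U_0,\ (\lambda+i)V_0\in\mathcal A,\qquad U_0(\infty)=1.$$
With $r=\bar A_0V_0+\bar B_0U_0$ we have, on $\mathbb R$,
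$$\bar A_0+\lambda rB_0=U_0,\qquad rA_0-\bar B_0=V_0. \tag{2.8}$$
Adding a multiple of $(\lambda B_0,A_0)/(\lambda+i)$ to $(U_0,V_0)$ adds the same multiple of $(\lambda+i)^{-1}$ to $r$. So we may assume $r,\lambda r\in H^1$.

*Step 2: the Riemann–Hilbert problem.* For $x\ge0$ put $\rho=re^{2i\lambda x}$. We seek $\hat A=1+\alpha$ and $\hat B$, with $\alpha,\hat B\in\mathcal H^2$, such that
$$U:=\overline{\hat A}+\lambda\rho\hat B\in1+\mathcal H^2,\qquad V:=\rho\hat A-\overline{\hat B}\in\mathcal H^2.$$
Equivalently,
$$\bar\alpha=-\Pi_-(\lambda\rho\hat B),\qquad \overline{\hat B}=\Pi_-(\rho\hat A). \tag{2.9}$$
This is a real-linear equation $(I+\mathcal C_x)(\alpha,\hat B)=(0,\overline{\Pi_-\rho})$. The Hankel operators in $\mathcal C_x$ are compact, because their symbols are continuous and vanish at infinity. They are norm continuous in $x$. They tend to zero as $x\to+\infty$, because $r$ and $\lambda r$ have integrable Fourier transforms.

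Suppose $(\alpha,\hat B)$ solves the homogeneous equation, and define $U,V\in\mathcal H^2$ with $\alpha$ in place of $\hat A$. By (2.2), $\lambda\hat B\in\mathbb C+\mathcal H^2$. Hence
$$|\alpha|^2+\lambda|\hat B|^2=U\alpha-\lambda\hat BV\in\mathcal H^1+\mathcal H^2.$$
A real function in this space is zero. So $\alpha$ and $\hat B$ vanish for $\lambda>0$, and therefore identically.

By the Fredholm alternative, $(I+\mathcal C_x)^{-1}$ exists, and it is uniformly bounded for $x\ge0$. Plancherel's theorem gives
$$\|\Pi_-\rho\|_2+\|\Pi_-(\lambda\rho)\|_2+\|\alpha\|_2+\|\hat B\|_2\le C(1+x)^{-1}. \tag{2.10}$$

*Step 3: the potential.* Define $w$ by $\bar w=-\frac1\pi\int\rho\hat A\,d\lambda$. By (2.2),
$$2i\lambda\hat B-w=2i\,\overline{\Pi_-(\lambda\rho\hat A)},\qquad 2i\lambda V-\bar w=2i\,\Pi_+(\lambda\rho\hat A).$$
Thus $D=2i\lambda\hat B-w\hat A$ and $Z=2i\lambda V-\bar wU$ lie in $\mathcal H^2$, and $\|D\|_2\le C$.

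First consider (2.9) with a Schwartz function $r$, so that everything is smooth in $x$. The functions
$$X_1=\hat A_x-\tfrac i2\bar wD,\qquad X_2=\hat B_x+D-\tfrac i2|w|^2\hat B$$
belong to $\mathcal H^2$. Direct substitution gives
$$\bar X_1+\lambda\rho X_2=U_x+\tfrac i2wZ,\qquad \rho X_1-\bar X_2=V_x-Z+\tfrac i2|w|^2V.$$
The right sides lie in $\mathcal H^2$, so $X_1=X_2=0$ by Step 2. This is (2.5).

The function $R(x)=\int re^{2i\lambda x}d\lambda$ belongs to $H^{1,1}$. Since $\int g\alpha=\int(\Pi_-g)\alpha$ for $g\in L^2$, (2.10) and (2.5) imply
$$|\pi\bar w+R|\le C(1+x)^{-2},\qquad |\pi\bar w_x+R_x|\le C(1+x)^{-2}+C|w|.$$
This bounds $\|w\|_{H^{1,1}(\mathbb R_+)}$ in terms of $\|r\|_{H^1}+\|\lambda r\|_{H^1}$ and $\sup_x\|(I+\mathcal C_x)^{-1}\|$.

For general $r$, approximate by Schwartz functions in this norm. The operators, their inverses and $w$ converge uniformly in $x$. Hence $w\in H^{1,1}(\mathbb R_+)$, and (2.5) persists for $\operatorname{Im}\lambda>0$.

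*Step 4: identification.* Define $q$ by inverting (2.4), using $|q|=|w|$. By (2.10), $(\hat A,\hat B)\to(1,0)$ as $x\to\infty$ for $\operatorname{Im}\lambda>0$. By (2.8) and uniqueness, $(\hat A,\hat B)=(A_0,B_0)$ at $x=0$. So the Jost pair of $q$ is $(e^{-i\phi(0)}A_0,e^{i\phi(0)}B_0)$. Its first entry equals $1$ at $\lambda=0$. Thus $e^{-i\phi(0)}=c$, and the pair is $(A,B)$. ∎

**Lemma 3.** *Let $q\in H^{1,1}(\mathbb R)$.*

(i) *The function $\mathbf P(0,\cdot)$ determines $q$.*

(ii) *If $\lambda^kb\in H^1$ for every $k\ge0$, then $(1+|x|)\partial_x^kq\in L^2$ for every $k\ge0$.*

*Proof.* (i) Let $T(x,\zeta)$ solve the first equation of (2.1) with $T(0,\zeta)=I$. It is entire in $\zeta$, has determinant one, and satisfies $T(x)\mathbf P(0)=\mathbf P(x)e^{-i\lambda x\sigma_3}$. If two potentials have the same $\mathbf P(0,\cdot)$, then $T_1T_2^{-1}=\mathbf P_1(x)\mathbf P_2(x)^{-1}$ is bounded for large $\zeta\in\overline{C_1}$. The symmetries $T(-\zeta)=\sigma_3T(\zeta)\sigma_3$ and $T(\bar\zeta)^\dagger=T(\zeta)^{-1}$ make it bounded on $\mathbb C$. It therefore equals $I$, its value at $\zeta=0$, and the potentials agree.

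(ii) Apply Proposition 2 to $(A_+,B_+)$. By (2.6), the resulting potential joins $q|_{\mathbb R_-}$ continuously, so by (i) it is $q|_{\mathbb R_+}$. Equations (2.7) and (2.8) give
$$r-b/a=(cV_0-B_-/a)/A_+\qquad\text{for large real }\lambda.$$
The right side is analytic for large $\lambda$ in the upper half-plane and tends to zero.

Put $r_1=\chi b/a$, where the smooth cutoff $\chi$ equals $1$ near infinity and vanishes near the zeros of $a$. Then $r_2=\Pi_-(r-r_1)=r-r_1-\Pi_+(r-r_1)$ extends analytically to a full neighbourhood of $\infty$ and vanishes at $\infty$. Given $k$, subtract a suitable polynomial in $(\lambda+i)^{-1}$ from $r_1+r_2$. We obtain $\tilde r$ with $\lambda^{k+1}\tilde r\in H^1$ and $r-\tilde r,\ \lambda(r-\tilde r)\in\mathcal B$.

Replacing $r$ by $\tilde r$ does not change (2.9) for $x\ge0$. Now $\mathcal C_x$ has $k$ bounded derivatives in $x$. For $j\le k$, differentiation gives $\|\partial_x^j\alpha\|_2=O((1+x)^{-1})$ and then $\partial_x^j(\pi\bar w+R)=O((1+x)^{-2})$. This proves the claim on $\mathbb R_+$. Translations multiply $b$ by $e^{2i\lambda x_0}$, and $q\mapsto\overline{q(-x)}$ conjugates $b$, so the claim holds on $\mathbb R$. ∎

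### 2.2. Evolution of the scattering data

**Proposition 4.** *If $q\in C(I;H^{1,1}\cap H^3)$ solves (1.2) on an interval $I$, then $a$ is independent of $t$.*

*Proof.* Let $\lambda$ be real, and let $T(x,y)$ be the transfer matrix from $y$ to $x$. It is bounded, and $e^{i\lambda(x-y)}T_{11}\to a$ as $x,-y\to+\infty$. Compatibility of (2.1) gives $\partial_tT_{11}=(N_1(x)T-TN_1(y))_{11}$. This tends to zero locally uniformly in $t$. ∎

## 3. Solutions of maximal amplitude

Let $a$ be admissible. Then $a_\infty=a(\infty)$ has modulus one, and $|a|\ge1$ on $(-\infty,0]$. Let $\theta(s)$ be the continuous argument of $a(-s^2)/a_\infty$ with $\theta(\infty)=0$. In particular $a_\infty=e^{-i\theta(0)}$. For $s\ge0$ put
$$\psi(s)=\log\big(1+s\beta(s^2)\big),\qquad \varphi(s)=\arctan\big(s\beta(-s^2)\big),$$
and define
$$\boxed{\ \mathcal M(a)=\frac2\pi\int_0^\infty\big(\psi(s)+\varphi(s)+\theta(s)\big)\,ds.\ } \tag{3.1}$$

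This formula does not require locating the zeros of $a$. To display their contribution, use the canonical factorization
$$\frac{a(\lambda)}{a_\infty}=\prod_j\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\Big)^{n_j}\exp\Big(\mathcal S(\log|a|)(\lambda)-\frac1{\pi i}\int\frac{d\sigma(\tau)}{\tau-\lambda}\Big). \tag{3.2}$$
Here $\lambda_j=\zeta_j^2$ with $\zeta_j\in C_1$, and $\sigma\ge0$ is a finite singular measure carried by the real zeros of $a$. All zeros lie in a compact set disjoint from $(-\infty,0]$. No factor $e^{i\kappa\lambda}$ with $\kappa>0$ occurs, since $a_\infty\ne0$.

**Proposition 5.** *We have $a/a_\infty=1+O(1/\lambda)$. The integral (3.1) converges absolutely, and*
$$\mathcal M(a)=4\sum_jn_j\operatorname{Im}\zeta_j+\frac1\pi\int\frac{d\sigma(\tau)}{\sqrt\tau}+\frac2\pi\int_0^\infty\Big(\operatorname{artanh}\big(s\beta(s^2)\big)+\varphi(s)\Big)ds. \tag{3.3}$$

*Proof.* The function $\log|a|=\frac12\log(1-\lambda\beta^2)$ is integrable, and $\lambda\log|a|$ is in $H^1$ near infinity. So (3.2) and (2.2) give the first claim. Hence $\theta=O(s^{-2})$, and (3.1) converges because $\beta\in L^1$.

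Let $\ell_\pm$ be the restrictions of $\log|a|$ to $\mathbb R_\pm$, extended by zero. By (3.2),
$$\theta(s)=2\sum_jn_j\arg\Big(1+\frac{\lambda_j}{s^2}\Big)+\frac1\pi\int_0^\infty\frac{d\sigma(\tau)-\ell_+(\tau)\,d\tau}{\tau+s^2}+\operatorname{Im}\mathcal S\ell_-(-s^2).$$
Since $\ell_-,\lambda\ell_-\in H^1$, the function $\mathcal S\ell_-(\zeta^2)$ is continuous on $\overline{C_1}$ and is $O(\zeta^{-2})$. It is purely imaginary for real $\zeta$. Cauchy's theorem in $C_1$ then shows that the last term has integral zero over $s>0$.

The other terms are nonnegative, and
$$\int_0^\infty\arg(1+\lambda_j/s^2)\,ds=\pi\operatorname{Im}\zeta_j,\qquad \int_0^\infty\frac{ds}{\tau+s^2}=\frac\pi{2\sqrt\tau}.$$
Tonelli's theorem and the identity $\psi(s)-\log|a(s^2)|=\operatorname{artanh}(s\beta(s^2))$ give (3.3). ∎

**Theorem 6.** *The set $\operatorname{Iso}(a)$ is nonempty if and only if $a$ is admissible. For every admissible $a$:*

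(i) *There is $q_+\in\operatorname{Iso}(a)$ with $q_+(-x)=\overline{q_+(x)}$ and $q_+(0)=\mathcal M(a)$.*

(ii) *Every $q\in\operatorname{Iso}(a)$ satisfies $|q(x)|\le\mathcal M(a)$. Equality holds at $x_0$ if and only if $q=\omega q_+(\cdot-x_0)$ with $|\omega|=1$.*

(iii) *If $\lambda^k\beta\in H^1$ for all $k$, then $(1+|x|)\partial_x^kq_+\in L^2$ for all $k$.*

*Consequently, every solution $q\in C(I;H^{1,1}\cap H^3)$ of (1.2) satisfies $\sup_{x,t}|q(x,t)|\le\mathcal M(a)$, with $a$ computed from its initial value.*

The last assertion follows from (ii) and Proposition 4. We prove (i)–(iii) in the next two subsections.

### 3.1. Construction of the tallest potential

The sign $\varepsilon=-1$ in the following lemma is needed only in Section 3.3. Put $\mathcal M_\varepsilon=\frac2\pi\int_0^\infty(\psi+\varepsilon\varphi+\theta)\,ds$.

**Lemma 7.** *Let $\varepsilon=1$, or let $\varepsilon=-1$ and $\beta(0)=0$. There is exactly one function $E$, analytic in $C_1$ and continuous without zeros on $\overline{C_1}\cup\{\infty\}$, such that*
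$$E(0)=1,\qquad |E(s)|^2=1+s\beta(s^2),\qquad \arg\frac{E(is)^2}{a(-s^2)}=\varepsilon\varphi(s)\quad(s>0). \tag{3.4}$$
*It satisfies $E^2/a=1+i\mathcal M_\varepsilon/\zeta+o(1/\zeta)$ at infinity. With $\tilde E=a/E$, the pair*
$$A=\frac{E+\tilde E}2,\qquad B=\frac{\tilde E-E}{2\zeta} \tag{3.5}$$
*has the properties* (J).

*Proof.* The squared ratio of two such functions has modulus one on $\mathbb R_+$ and is positive on $i\mathbb R_+$. Two reflections extend it to a bounded entire function. This proves uniqueness.

For existence, define
$$f(s^2)=\frac{\psi(s)}s,\qquad f(-s^2)=\frac{\theta(s)+\varepsilon\varphi(s)}s,\qquad E=\exp\tfrac12\big(\zeta\,\mathcal Sf(\zeta^2)-i\theta(0)\big). \tag{3.6}$$
We have $f\in L^1\cap L^{3/2}$, $\lambda f\in L^4$ and $f\in H^1_{\rm loc}(\mathbb R\setminus\{0\})$. Away from $0$ and $\infty$, therefore, $E$ is continuous and nonzero, has locally $H^1$ boundary values, and satisfies the two boundary conditions.

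Near $0$ and $\infty$ the function $a$ has no zeros. There we put $2G=\zeta\mathcal Sf-\log(a/a_\infty)$, choosing the logarithm whose imaginary part on $i\mathbb R_+$ is $\theta$. For the appropriate square root,
$$E^2/a=e^{2G},\qquad A=\sqrt a\cosh G,\qquad B=-\sqrt a\,\frac{\sinh G}\zeta. \tag{3.7}$$
On both sides of the real $\lambda$-axis the boundary conditions take the single form
$$\operatorname{Re}\frac{2G}\zeta=\gamma:=\beta_\varepsilon\,\Phi(\lambda\beta^2),\qquad \Phi(z)=\frac{\operatorname{artanh}\sqrt z}{\sqrt z}.$$
Here $\beta_\varepsilon$ equals $\beta$ on $\mathbb R_+$ and $\varepsilon\beta$ on $\mathbb R_-$, so $\beta_\varepsilon\in H^1$. Since $\Phi$ is smooth on $(-\infty,1)$, $\gamma$ is in $H^1$ near $0$ and $\lambda\gamma$ is in $H^1$ near $\infty$.

*Near $0$.* Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. The function $2G/\zeta-\mathcal S(\chi\gamma)$ has purely imaginary boundary values near $0$. They are attained in $L^1_{\rm loc}$, because $\mathcal Sf\in\mathcal H^{3/2}$ and $\zeta^{-1}\log(a/a_\infty)=O(|\lambda|^{-1/2})$. By reflection this function is analytic at $\lambda=0$. Thus $G/\zeta$ is continuous near $0$ and has $H^1$ boundary values there.

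*Near $\infty$.* Let $\chi$ now be a cutoff to a neighbourhood of $\infty$, and put
$$h=2\zeta G-i\mathcal M_\varepsilon-\mathcal S(\chi\lambda\gamma).$$
This is purely imaginary for large real $\lambda$, so it extends analytically to a punctured neighbourhood of $\infty$. We have
$$\lambda\mathcal Sf=i\mathcal M_\varepsilon+\mathcal S(\lambda f),\qquad |\mathcal S(\lambda f)|\le C(\operatorname{Im}\lambda)^{-1/4},\qquad \zeta\log(a/a_\infty)\to0.$$
Hence $|h|$ has bounded means on large circles, and $h(iy)\to0$ as $y\to\infty$. So $h$ is analytic at $\infty$ and vanishes there. It follows that $2\zeta G-i\mathcal M_\varepsilon$ tends to zero and has $H^1$ boundary values near $\infty$. This gives the expansion of $E^2/a$.

Now $\cosh G$ and $(\sinh G)/G$ are entire functions of $G^2=\lambda(G/\zeta)^2=(\zeta G)^2/\lambda$. Therefore (3.7) gives $A,B,\lambda B\in\mathcal A$ and $A(0)=E(0)=1$. There is no common zero, because $A-\zeta B=E$. Finally,
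$$|A|^2+\lambda|B|^2=\begin{cases}\frac12(|E|^2+|\tilde E|^2)=\frac12\big((1+s\beta)+(1-s\beta)\big)=1,&\zeta=s,\\[2pt] \operatorname{Re}\big(E\overline{\tilde E}\big)=|a|\cos\varphi=1,&\zeta=is.\end{cases}$$
This proves (J). ∎

*Proof of Theorem 6 (i) and (iii).* Proposition 2 gives a potential $q_\varepsilon$ on $\mathbb R_+$ with Jost pair (3.5). By (2.6) and (3.7),
$$q_\varepsilon(0)=\lim_{\zeta\to\infty}(-2i\zeta\tanh G)=\mathcal M_\varepsilon.$$
This number is real. The extension $q_\varepsilon(-x)=\overline{q_\varepsilon(x)}$ is therefore continuous and belongs to $H^{1,1}(\mathbb R)$. Both of its Jost pairs are $(A,B)$, so its coefficient is $A^2-\lambda B^2=E\tilde E=a$. This proves (i) and the first assertion of the theorem.

Its coefficient $b=2\operatorname{Re}(\bar AB)$ is real, with $|b|=\beta$. Hence $|b'|=|\beta'|$ almost everywhere, and (iii) follows from Lemma 3(ii). ∎

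### 3.2. The upper bound and the case of equality

**Lemma 8.** *Let $W$ be analytic in $C_1$ and continuous on $\overline{C_1}\cup\{\infty\}$, with $|W|\le1$ on $\mathbb R_+$ and $\operatorname{Im}W\le0$ on $i\mathbb R_+$. Suppose $W=1+i\kappa/\zeta+o(1/\zeta)$ along $\arg\zeta=\pi/4$, with $\kappa$ real. Then $\kappa\le0$, and $\kappa=0$ only if $W\equiv1$.*

*Proof.* We may assume that $W$ is not constant. The connected unbounded set $\Omega=\{|z|>1,\ \operatorname{Im}z>0\}$ contains no boundary value of $W$. So $W(C_1)\cap\Omega$ is open, relatively closed and bounded, and hence empty. If $\kappa>0$, the expansion would place $W$ in $\Omega$ far out on the ray. Thus $\kappa\le0$.

Let $\kappa=0$, and suppose $\operatorname{Im}W(is_0)<0$ for some $s_0>0$. Choose a small nonzero smooth function $\delta\ge0$ supported near $s_0$, and multiply $W$ by
$$\exp\Big(\frac{2i\zeta}\pi\int_0^\infty\frac{\delta(s)\,ds}{s^2+\zeta^2}\Big).$$
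This factor has modulus one on $\mathbb R_+$ and argument $\delta(s)$ at $is$. The product satisfies the hypotheses with coefficient $\frac2\pi\int\delta>0$, which is impossible.

Hence $W$ is real on $i\mathbb R_+$. It extends by reflection to $\operatorname{Im}\zeta>0$, where $|W|<1$ by the maximum principle. Harnack's inequality gives $\operatorname{Re}(1-W)\ge c/|\zeta|$, with $c>0$, far out on the ray. This contradicts $\kappa=0$. ∎

*Proof of Theorem 6 (ii).* By translation and phase invariance, it suffices to show that $\operatorname{Re}q(0)\le\mathcal M(a)$, with equality only for $q=q_+$. Put
$$K_\pm=A_\pm-\zeta B_\pm,\qquad \tilde K_\pm=A_\pm+\zeta B_\pm,\qquad m_\pm=\zeta B_\pm/A_\pm.$$
Then $K_-\tilde K_++\tilde K_-K_+=2a$. By (2.6), as $\zeta\to\infty$,
$$F:=\frac{K_-K_+}a=\frac{(1-m_-)(1-m_+)}{1-m_-m_+}=1+\frac{i\operatorname{Re}q(0)}\zeta+o(1/\zeta). \tag{3.8}$$

*On the real axis,* $\zeta=s$, the columns $\mu,\nu$ are unit vectors with $|\nu^\dagger\mu|=s\beta$. The matrix $\mu\mu^\dagger+\nu\nu^\dagger$ has eigenvalues $1\pm s\beta$. Testing it on $(1,-1)^T/\sqrt2$ gives
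$$|K_-K_+|\le\tfrac12\big(|K_-|^2+|K_+|^2\big)\le1+s\beta. \tag{3.9}$$

*On the imaginary axis,* $\zeta=is$, (J) says that $\operatorname{Re}(\tilde K_\pm\bar K_\pm)=1$. Hence $K_\pm\ne0$, and
$$\operatorname{Re}\frac2F=\frac1{|K_-|^2}+\frac1{|K_+|^2}\ge\frac2{|K_-K_+|}=\frac2{|a||F|}.$$
So $\cos\arg F\ge1/|a|=\cos\varphi$, that is,
$$|\arg F(is)|\le\varphi(s)<\pi/2. \tag{3.10}$$
Equality throughout (3.9), or equality in (3.10), forces $|K_-|=|K_+|$ at that point.

Take $E$ with $\varepsilon=1$ and set $W=K_-K_+/E^2$. This function has no poles, whatever the zeros of $a$ may be. By (3.4), (3.9) and (3.10), $|W|\le1$ on $\mathbb R_+$ and $\arg W\in[-2\varphi,0]$ on $i\mathbb R_+$. Lemma 8 applies with $\kappa=\operatorname{Re}q(0)-\mathcal M(a)$ and gives the bound.

If equality holds, then $W\equiv1$. Thus $K_\pm$ have no zeros on $\overline{C_1}\cup\{\infty\}$, and $|K_-|=|K_+|$ on both boundary rays. The maximum principle for $K_-/K_+$ and its reciprocal, together with the values at $0$, gives $K_-=K_+=E$.

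It follows that $\tilde K_-+\tilde K_+=2\tilde E$. On $\mathbb R_+$ the three functions $\tilde K_-,\tilde K_+,\tilde E$ have the same modulus $(2-|E|^2)^{1/2}$. They therefore coincide there, and hence everywhere. Both Jost pairs of $q$ equal (3.5), and Lemma 3(i) gives $q=q_+$. ∎

### 3.3. The primitive

The determinant ratio in [3] is the primitive $u(x)=\int_{-\infty}^xq$. It vanishes at both ends precisely when $\beta(0)=|\int q|=0$. Its maximal size is read from the expansion at $\zeta=0$.

**Theorem 9.** *Let $a$ be admissible with $\beta(0)=0$. Every $q\in\operatorname{Iso}(a)$ satisfies*
$$|u(x)|\le\mathcal U(a):=\frac1\pi\int_0^\infty\frac{\psi(s)+\varphi(s)+\theta(0)-\theta(s)}{s^2}\,ds<\infty.$$
*The potential $q_-$ of Section 3.1 has $u(0)=i\,\mathcal U(a)$. Equality holds at $x_0$ if and only if $q=\omega q_-(\cdot-x_0)$ with $|\omega|=1$.*

*Proof.* Hardy's inequality gives $\beta/\lambda\in L^1$. Since $a$ belongs to a potential, (2.6) gives $a=1+O(\lambda)$, so $\theta(s)-\theta(0)=O(s^2)$. The integral therefore converges absolutely.

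Take $\varepsilon=-1$ in (3.6) and put $f_0=f-\theta(0)|\lambda|^{-1/2}1_{\lambda<0}$. Then $f_0/\lambda\in L^1$ and $\mathcal Sf=\mathcal Sf_0+i\theta(0)/\zeta$. As $\zeta\to0$ along $\arg\zeta=\pi/4$, dominated convergence gives
$$\frac{2G}\zeta=\mathcal Sf_0+O(\zeta)\longrightarrow\frac1{\pi i}\int\frac{f_0(\tau)}\tau\,d\tau=-2i\,\mathcal U(a).$$

For any $q\in\operatorname{Iso}(a)$, (2.6) gives $m_+=\zeta u(0)+o(\zeta)$ and $m_-=-\zeta\overline{u(0)}+o(\zeta)$. For $q_-$ we have $m_+=-\tanh G$, so $u(0)=i\,\mathcal U(a)$. In general, along the ray,
$$W=K_-K_+/E^2=1-2i\zeta\big(\operatorname{Im}u(0)-\mathcal U(a)\big)+o(\zeta).$$
Now $|W|\le1$ on $\mathbb R_+$ and $\arg W\in[0,2\varphi]$ on $i\mathbb R_+$. Lemma 8, applied to $\overline{W(1/\bar\zeta)}$, gives $\operatorname{Im}u(0)\le\mathcal U(a)$, with equality only if $W\equiv1$. In that case the last two paragraphs of Section 3.2 give $q=q_-$. Translation and phase invariance finish the proof. ∎

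## 4. Maximal amplitude for multiple zeros

Explicit cases follow from one observation. Let $E$ be rational, without zeros or poles on $\overline{C_1}\cup\{\infty\}$, and suppose that
$$E(0)=1,\qquad E(\zeta)E(-\zeta)=a(\zeta^2),\qquad E(\zeta)\overline{E(\bar\zeta)}=1+\zeta\beta(\zeta^2). \tag{4.1}$$
At $\zeta=is$ we have $E^2/a=(1+is\beta)/|E(-is)|^2$. So $E$ is the function of Lemma 7 with $\varepsilon=1$.

### 4.1. Reflectionless solutions

Let $\beta=0$ and $a\not\equiv1$. By (3.2), $a$ is a finite Blaschke product, and (4.1) holds with
$$E(\zeta)=\prod_j\left(\frac{\bar\zeta_j(\zeta+\zeta_j)}{\zeta_j(\zeta+\bar\zeta_j)}\right)^{n_j}.$$
Here $\varphi=0$, so $q_+=q_-$.

**Theorem 10.** *Let $q$ be reflectionless, with zeros $\zeta_j\in C_1$ of arbitrary multiplicities $n_j$. Then*
$$|q|\le\mathcal M=4\sum_jn_j\operatorname{Im}\zeta_j,\qquad |u|\le\mathcal U=2\sum_jn_j\frac{\operatorname{Im}\zeta_j}{|\zeta_j|^2}.$$
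*For $x_0\in\mathbb R$ and $|\omega|=1$, the following are equivalent:*

(a) $q(x_0)=\omega\mathcal M$;

(b) $u(x_0)=i\omega\,\mathcal U$;

(c) $\mathbf P(x_0,\zeta)(\omega,1)^T=O((\zeta-\zeta_j)^{n_j})$ *for every $j$.*

*Proof.* The values of $\mathcal M$ and $\mathcal U$ follow by expanding $E^2/a=E(\zeta)/E(-\zeta)$ at $\infty$ and at $0$. Replacing $q$ by $\bar\omega q(\cdot+x_0)$, we may assume $x_0=0$ and $\omega=1$. By Theorems 6 and 9, each of (a) and (b) is equivalent to $q=q_+$.

The matrix $\mathbf P_*$ of $q_+$ at $x=0$ satisfies
$$\mathbf P_*\binom11=E(-\zeta)\binom11,\qquad \mathbf P_*\binom1{-1}=E(\zeta)\binom1{-1}.$$
So $q_+$ satisfies (c).

Conversely, if (c) holds, these identities show that $\mathbf R=\mathbf P\mathbf P_*^{-1}$ has no poles. The entries $R_{11}$, $R_{22}$, $R_{12}/\zeta$ and $R_{21}/\zeta$ are then bounded analytic functions of $\lambda$. For real $\lambda$, (2.7) with $b=0$ gives $R_{22}=\bar R_{11}$ and $R_{21}/\zeta=-\overline{R_{12}/\zeta}$. All four functions are therefore constant. The last two vanish at $\infty$, and $\mathbf R(0)=I$. Hence $\mathbf P=\mathbf P_*$, and $q=q_+$ by Lemma 3(i). ∎

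The multiple-zero solutions of [3] are those for which $\mathbf P\,(a_je^{\vartheta},b_je^{-\vartheta})^T$ vanishes to order $n_j$ at $\zeta_j$, where $\vartheta=-i\zeta^2x-2i\zeta^6t$. When $a_j=b_j=1$, condition (c) holds at $x=t=0$. The four solutions plotted in [3, Figures 3 and 4] therefore have the following global maxima, all attained at the origin.

| Zeros | $\max_{x,t}\lvert q\rvert$ |
|---|---|
| double at $1+i$ | $8$ |
| triple at $1+i$ | $12$ |
| double at $1+i$, simple at $\frac12+i$ | $12$ |
| double at $1+i$, double at $1+\frac i2$ | $12$ |

### 4.2. A family with radiation

Let $\xi>0$ and $|\eta|\le\xi$. Put $\kappa=\sqrt{2\xi^2-\eta^2}$ and $d=|\xi+i\eta|\,|\xi+i\kappa|$, and define
$$E(\zeta)=c\,\frac{(\zeta+\xi+i\eta)(\zeta-\xi+i\kappa)}{\zeta^2+id},\qquad \beta(\lambda)=\frac{4\xi(\xi^2-\eta^2)}{\lambda^2+d^2}.$$
The unimodular constant $c$ is fixed by $E(0)=1$. Multiplying out shows that $a=E(\zeta)E(-\zeta)$ is admissible and that (4.1) holds. Expanding $E(\zeta)/E(-\zeta)$ at infinity gives
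$$\mathcal M(a)=2\eta+2\sqrt{2\xi^2-\eta^2}.$$

For $\eta=\xi$ this is the height of one soliton. For $0<\eta<\xi$ there is one zero $\xi+i\eta$ in $C_1$, and radiation raises the maximal height strictly above $4\eta$. At $\eta=0$ the zero becomes a spectral singularity, and the maximal height is $2\sqrt2\,\xi$. For $-\xi<\eta<0$ only radiation remains.

## 5. Conclusions and discussion

We have determined all coefficients $s_{11}$ of KN potentials in $H^{1,1}$. Each isospectral class contains a unique tallest potential up to translation and phase. Its height is (3.1), and its Jost functions at the peak are given by (3.5) and (3.6). Formula (3.3) shows that solitons and radiation contribute additively to this height.

The time evolution enters only through the conservation of $s_{11}$. The same bounds therefore hold for sufficiently regular decaying solutions of (1.1) and of the other flows of the hierarchy. We have not treated existence for the Cauchy problem. With radiation, sharpness means that the bound is attained by the Cauchy datum $q_+$, which is smooth under the hypothesis of Theorem 6(iii). Without radiation, it is attained by the explicit global solutions of [3].

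Algebraic solitons lie outside $H^{1,1}$ and are not covered. Extending the formulas to them, and to nonzero boundary conditions, requires further work.
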